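\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\del}{\setminus}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\ev}{\mathbf{E}}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\sloppy
\title[The MLD threshold for minor-closed classes]{The maximum-likelihood decoding threshold for minor-closed classes of binary codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cC$ be a proper subclass of the binary linear codes that is closed under puncturing and shortening. We show that the maximum-likelihood decoding threshold function of $\cC$ equals that of the cycle codes of graphs if $\cC$ contains all cycle codes, and is zero otherwise. This was conjectured by Geelen, Gerards and Whittle. We also prove a conjecture of Nelson and van Zwam that gives the threshold of the cycle codes at every rate. The proofs do not use the matroid minors structure theorem.
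\end{abstract}
\maketitle

\section{Introduction}

For a binary linear code $C$ and $p\in(0,\half)$, let $\err_p(C)$ be the probability that maximum-likelihood decoding of $C$ fails on a binary symmetric channel with bit-error rate $p$. The \emph{threshold} $\theta_{\cC}(R)$ of a class $\cC$ at a rate $R\in(0,1)$ is the number $\theta\in[0,\half]$ for which
\[\inf\{\err_p(C)\colon C\in\cC \text{ has rate at least } R\}\]
is zero when $p<\theta$ and positive when $p>\theta$. We call $\cC$ \emph{minor-closed} if it is closed under puncturing, shortening and relabelling coordinates, and \emph{proper} if it omits some binary linear code. An example is the class $\cG$ of cycle codes of graphs.

For $\mu>2$, let $\lambda_*(\mu)$ be the infimum, over simple graphs of average degree at least $\mu$, of the spectral radius of the non-backtracking matrix (see Section~\ref{walks}). Our main result expresses the threshold of every proper minor-closed class in terms of this function.

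\begin{theorem}\label{main}
Let $\cC$ be a proper minor-closed class of binary linear codes, and let $R\in(0,1)$. If $\cG\not\subseteq\cC$, then $\theta_{\cC}(R)=0$. If $\cG\subseteq\cC$, then
\[\theta_{\cC}(R)=\theta_{\cG}(R)=\half\left(1-\sqrt{1-\tfrac{1}{\lambda^2}}\right),\quad\text{where }\lambda=\lambda_*\left(\tfrac{2}{1-R}\right).\]
\end{theorem}

Nelson and van Zwam \cite{nvz}, extending work of Decreusefond and Z\'emor \cite{dz} on regular graphs, gave this expression as an upper bound for $\theta_{\cG}(R)$. They deduced that $\theta_{\cG}(R)\le\frac{(1-\sqrt R)^2}{2(1+R)}$, and conjectured that their stronger bound is exact at every rate. Equality was known when $\frac{2}{1-R}$ is an integer, through the constructions in \cite{tz,ab}. Theorem~\ref{main} proves their conjecture. We do not have a closed formula for $\lambda_*$ in general, but Corollary~\ref{explicit} gives one on two further infinite families of rates.

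\subsection*{Minor-Closed Classes}
The dichotomy in Theorem~\ref{main} was conjectured by Geelen, Gerards and Whittle \cite[Section 6]{ggw}, and is repeated in \cite{nvz}. They proposed attacking it with their announced structure theorem for highly connected matroids. To our knowledge no complete proof of that theorem has appeared, and its original statement needs revision \cite{gvz}. We prove directly an approximate structure theorem that suffices here. For codes $C,C'\subseteq\GF(2)^E$, let
\[d(C,C')=\dim(C+C')-\dim(C\cap C').\]

\begin{theorem}\label{structure}
For each proper minor-closed class $\cC$ of binary linear codes and each $\eps>0$, there is an integer $g$ such that, if $C\in\cC$ has length $n$ and minimum distance at least $g$, then $d(C,C')\le\eps n$ for some cycle code $C'$.
\end{theorem}

To use this we need an upper bound for cycle codes that survives a change in $\eps n$ dimensions. We obtain one in Section~\ref{graphs}: above the threshold, the receiver lacks a linear number of bits of information. Theorem~\ref{structure} is proved in Sections~\ref{stacks}--\ref{matroids}. The case $\cG\not\subseteq\cC$ of Theorem~\ref{main} is much easier, and follows from an argument of Davies, Hatzel, Knauer, McCarty and Ueckerdt \cite{dhkmu} that we recall in Lemma~\ref{short}.

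\section{Preliminaries}

We use the matroid terminology of \cite{oxley}. All matroids are binary, and subsets of $E$ are identified with vectors in $\GF(2)^E$.

\subsection{Codes and matroids}
For a matroid $M$ on $E$, let $Z(M)$ be its cycle space, and let $\nu(M)=\dim Z(M)$. The map $M\mapsto Z(M)$ identifies matroids with codes, deletion with shortening, contraction with puncturing, and girth with minimum distance. We have $Z(M^*)=Z(M)^\perp$. For a graph $G$, we write $Z(G)$ for its cycle code and $\mu(G)$ for its average degree. We write $M.X=M/(E-X)$, so $(M.X)^*=M^*|X$.

A \emph{clique} is a matroid isomorphic to some $M(K_m)$. If $M|S=M(G)$ for a connected graph $G$, then we identify the span of $S$ in a representation of $M$ with the space of even-weight vectors in $\GF(2)^{V(G)}$.

\subsection{Connectivity}
For $X\subseteq E$, the spans of $X$ and $E-X$ meet in a space of dimension
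\begin{equation}\label{conn}
\lambda_M(X)=r(X)+r(E-X)-r(E)=\nu(M.X)-\nu(M|X).
\end{equation}
This function is submodular, is invariant under duality, and does not increase on taking minors. It changes by at most one when an element is removed or changes sides. For disjoint $S,T\subseteq E$, let $\kappa_M(S,T)$ be the minimum of $\lambda_M(X)$ over $S\subseteq X\subseteq E-T$.

\begin{lemma}\label{sides}
If $M$ has a clique minor with ground set $K$, then $\min(|Y\cap K|,|K-Y|)\le\lambda_M(Y)^2$ for all $Y\subseteq E$.
\end{lemma}
\begin{proof}
A graph or its complement is connected, so one of the two sets spans the clique. The other then has rank at most $\lambda_M(Y)$ in the clique, and so has at most $\binom{\lambda_M(Y)+1}{2}$ elements.
\end{proof}

Tutte's linking theorem \cite[Theorem 8.5.2]{oxley} says that, for $e\notin S\cup T$, deleting or contracting $e$ preserves $\kappa_M(S,T)$. We need a variant of its strengthening by Geelen, Gerards and Whittle (see \cite[Theorem 2.4]{gnclique}).

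\begin{lemma}\label{linking}
For disjoint $S,T\subseteq E$, there is a minor $N$ of $M$ on $S\cup T$ with $N|S=M|S$, $N.T=M.T$ and $\lambda_N(S)=\kappa_M(S,T)$.
\end{lemma}
\begin{proof}
It suffices to remove one element $e\notin S\cup T$ while preserving $M|S$, $M.T$ and $\kappa_M(S,T)$. If $e\in\cl_M(S)$, delete it: it is a loop of $M/S$, and $\lambda_{M\del e}(X)=\lambda_M(X\cup\{e\})$ whenever $S\subseteq X\subseteq E-\{e\}$. Dually, if $e\in\cl_{M^*}(T)$, contract it. Otherwise both operations preserve $M|S$ and $M.T$, and Tutte's theorem applies.
\end{proof}

\subsection{Density}
We use the following two cases of the growth rate theorem.

\begin{theorem}[\cite{gw,gkw}]\label{growth}
For each proper minor-closed class $\cM$ of binary matroids there is a constant $a$ such that each simple rank-$r$ member of $\cM$ has at most $ar^2$ elements. If $\cM$ omits a clique, then $ar^2$ may be replaced by $ar$.
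\end{theorem}

We also use Haussler's packing lemma \cite{haussler}, in the form quoted in \cite{dhkmu}. For each $a$ there exists $a'$ with the following property. Suppose that a family of subsets of a set $B$ has at most $ak$ distinct traces on each $k$-element set, for all $k\ge1$, and that its members have pairwise Hamming distance at least $j$, where $1\le j\le|B|$. Then the family has at most $a'|B|/j$ members. The next proof is essentially that of \cite{dhkmu}.

\begin{lemma}\label{short}
For each $m$ and each $\delta>0$ there is an integer $w=w(m,\delta)\ge2$ such that, if $M$ has no $M(K_m)$-minor, then its circuits of size at most $w$ span a subspace of codimension at most $\delta|E|$ in $Z(M)$.
\end{lemma}
\begin{proof}
While there is a circuit of size at most $w$, delete one of its elements. The circuits used are linearly independent, and each step lowers $\nu$ by one, so it is enough to bound $\nu(M')$ for the final matroid $M'$. We may assume that $\nu(M')>0$. Let $B$ be a basis of $M'$, so $|B|\ge w$. The fundamental circuits meet $B$ in $\nu(M')$ sets at pairwise distance at least $w-1$. Their traces on $W\subseteq B$ represent elements of $M'/(B-W)$, so by Theorem~\ref{growth} there are $O(|W|)$ such traces. The packing lemma gives $\nu(M')\le a'|B|/(w-1)$, where $a'$ depends only on $m$.
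\end{proof}

In particular, a matroid with girth greater than $w(m,\delta)$ and with $\nu(M)>\delta|E|$ has an $M(K_m)$-minor.

\subsection{Maximum-likelihood decoding}
Throughout, $p\in(0,\half)$ and
\[z=2\sqrt{p(1-p)}.\]
A \emph{$p$-random} subset of $E$ contains each element independently with probability $p$. If $X$ is such a set, then $\err_p(C)$ is the probability that $X$ is not the unique smallest member of $X+C$; as in \cite{nvz}, ties count as errors. For $C=Z(M)$, this happens exactly when $X$ contains at least half of some circuit. Hence, if $M$ has girth $g$,
\begin{equation}\label{union}
p^g\le\err_p(C)\le\sum_{c}2^{|c|}(p(1-p))^{|c|/2}=\sum_c z^{|c|},
\end{equation}
where the sums are over the circuits of $M$.

Let $h_p(C)=H(X\mid X+C)$ be the entropy, in bits, of $X$ given its coset. If $C\subseteq C'$, then $h_p(C)\le h_p(C')\le h_p(C)+d(C,C')$. This and Fano's inequality give, for all $C$ and $C'$,
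\begin{equation}\label{fano}
h_p(C')-d(C,C')\le h_p(C)\le 1+|E|\err_p(C).
\end{equation}
We will also use the following observation, which holds because the binary entropy of $x\le\half$ is at least $2x$.
\begin{itemize}
\item[$(*)$] Conditioned on being one of two given sets whose sizes differ by at most $j$, the set $X$ has entropy at least $p^j$.
\end{itemize}

\section{Non-backtracking walks}\label{walks}

Each edge of a simple graph $G$ gives two \emph{arcs}. The \emph{non-backtracking matrix} $B(G)$ is indexed by the arcs, and has entry $1$ in position $((u,v),(v,v'))$ whenever $v'\ne u$; its other entries are zero. Its powers count non-backtracking walks. Write $\rho(G)$ for its spectral radius, so
\[\lambda_*(\mu)=\inf\{\rho(G)\colon G\text{ is simple and }\mu(G)\ge\mu\}.\]
On $(2,\infty)$ this function is finite, nondecreasing and at least $1$.

An \emph{$N$-lift} of $G$ is obtained by replacing each vertex by $N$ vertices and each edge by a perfect matching. This multiplies the number of non-backtracking walks of each length by $N$, so it preserves $\rho$. Passing to a subgraph does not increase $\rho$.

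In \cite{nvz}, the infimum is taken over connected $n$-vertex graphs of minimum degree at least $2$, and $\lambda_*(\mu)$ is the limit inferior as $n\to\infty$. The definitions agree. Indeed, a minimal subgraph of average degree at least $\mu>2$ is connected and has minimum degree at least $2$, and a connected graph with a circuit has arbitrarily large connected lifts.

We now construct good codes by applying (\ref{union}) to random lifts. We also puncture the codes slightly; this will later show that $\lambda_*$ is left-continuous.

\begin{lemma}\label{achieve}
Let $R\in(0,1)$, let $\mu=\frac2{1-R}$, and let $\lambda^-=\sup_{2<\mu_0<\mu}\lambda_*(\mu_0)$. If $z\lambda^-<1$, then there exists $R'\in(R,1)$ such that, for each $\eps\in(0,1)$, some cycle code $C$ of rate at least $R'$ has $\err_p(C)\le\eps$.
\end{lemma}
\begin{proof}
Choose $\tau\in(0,1)$ so that $y=\tau+(1-\tau)z$ satisfies $y\lambda^-<1$. Choose $R_0\in(0,R)$ and $R'\in(R,1)$ with $R'<R_0/(1-\tau)$. There is a simple graph $G_0$ with $\mu(G_0)\ge\frac2{1-R_0}$ and $y\rho(G_0)<1$. Let $t_j=\tr B(G_0)^j$, and choose $g$ so that $\sum_{j\ge g}t_jy^j\le\eps/2$.

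Let $G$ be an $N$-lift of $G_0$ with independent uniformly random matchings. A circuit of length $j$ in $G$ can be traversed in $2j$ ways, and each traversal is one of the $N$ lifts of one of the $t_j$ closed walks counted by the trace. Expose such a lift one edge at a time. If $j\le N/2$ and its first $j-1$ edges form a path, then the last edge closes a circuit with probability at most $1/(N-j)\le 2/N$. If $j>N/2$, then $Nt_j/(2j)\le t_j$. In both cases, the expected number of circuits of length $j$ is at most $t_j$.

Let $n=|E(G)|$, and let $P$ be a $\tau$-random subset of $E(G)$. For a fixed circuit $c$ we have $\ev z^{|c-P|}=y^{|c|}$. So, as $N\to\infty$, we can choose $G$ and $P$ such that $\sum_{|c|\ge g}z^{|c-P|}\le\eps$, there are $o(n)$ circuits shorter than $g$, and $|P|=(\tau+o(1))n$. Delete an edge from each short circuit, and contract the remaining edges of $P$. As $\eps<1$, the contracted set contains no circuit. The resulting cycle code therefore has dimension at least $(R_0-o(1))n$ and length $(1-\tau+o(1))n$, so its rate is eventually at least $R'$. Each of its circuits has the form $c-P$ with $|c|\ge g$, and (\ref{union}) gives the result.
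\end{proof}

\section{Graphs}\label{graphs}

As in \cite{dz,nvz}, our upper bound comes from noisy paths in trees. The recursion below is modelled on the erasure argument for the stability condition of Richardson, Shokrollahi and Urbanke \cite{rsu}.

\begin{theorem}\label{entropy}
If $2<\mu_0<\mu_1$ and $z\lambda_*(\mu_0)>1$, then there exists $\alpha>0$ such that $h_p(Z(G))\ge\alpha|E(G)|$ for every graph $G$ with $\mu(G)\ge\mu_1$.
\end{theorem}
\begin{proof}
Let $\lambda=\lambda_*(\mu_0)$ and $\delta=\frac15(1-\mu_0/\mu_1)$. Choose an even $\ell\ge2$ with $(z\lambda)^\ell>8(\ell+1)$, let $\sigma=\frac1{2\ell}$, and let
\[q=\tbinom{\ell}{\ell/2}(p(1-p))^{\ell/2}(1-\sigma)^\ell\ge\tfrac{z^\ell}{2(\ell+1)}>4\lambda^{-\ell}.\]
Set
\begin{align*}
J&=\lceil1/\delta\rceil+1, & \eta&=\half\delta\sigma(1-\sigma)^{2J}(q/4)^2p^{2J+1},\\
t_0&=\lceil2\delta^{-1}\log_2(1/\eta)\rceil, & g&=2t_0\ell+2J+2.
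\end{align*}
We show that $\alpha=\min(\eta,\delta p^g/g)$ works. Let $n=|E(G)|$, noting that $|V(G)|\le n$. The \emph{excess} of a graph $(V,E)$ is $|E|-\frac{\mu_0}2|V|$, so $G$ has excess at least $5\delta n$.

Take a maximal family of edge-disjoint circuits of length less than $g$. If they cover at least $\delta n$ edges, then applying $(*)$ to the subcode that they span gives $h_p(Z(G))\ge\delta np^g/g$. Otherwise we delete their edges, obtaining a simple graph $G_1$ of girth at least $g$ and excess at least $4\delta n$.

Let $B=B(G_1)$. Define functions $a_i$ on the arcs of $G_1$ by $a_0(e)=\eta$ and
\[a_{i+1}(e)=\max\left(\eta,\ \tfrac q2\min\left(\half,(B^\ell a_i)(e)\right)\right).\]
These are nondecreasing in $i$ and take values in $[\eta,1]$. So we can fix $t<t_0$ such that at most $\delta n$ arcs satisfy $a_{t+1}(e)>2a_t(e)$; call these arcs \emph{fast}. Call $e$ \emph{hot} if $(B^\ell a_t)(e)\ge\half$, in which case $a_{t+1}(e)\ge q/4$. Let $j(e)$ be the least $j\ge0$ for which some non-backtracking walk with arcs $e=e_0,\dotsc,e_j$ has $e_j$ hot, or $\infty$ if there is none. An edge is \emph{doubtful} if both of its arcs satisfy $j(e)\le J$.

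\begin{claim}
At least $\delta n$ edges are doubtful.
\end{claim}
\begin{proof}[Proof of claim:]
Suppose not. Deleting the doubtful edges and the edges with a fast arc gives a graph $G_2$ of excess at least $2\delta n$. Let $V_k$ be the set of tails of the arcs $e$ of $G_2$ with $j(e)\le k$.

Suppose that $e$ and $f$ are distinct arcs of $G_2$ with the same tail, and $j(e)<J$. The reverse $\bar f$ of $f$ satisfies $j(\bar f)\le j(e)+1\le J$, so $j(f)>J$. Thus each vertex is the tail of at most one arc $e$ of $G_2$ with $j(e)<J$, and each edge meeting $V_k$ has an arc $e$ with $j(e)\le k+1$. For $k\le J-2$, it follows that at most $|V_{k+1}|$ edges of $G_2$ meet $V_k$.

Some $k\in\{0,\dotsc,J-2\}$ has $|V_{k+1}|-|V_k|\le\delta n$. Then $G_3=G_2-V_k$ has positive excess, so $\rho(G_3)\ge\lambda$. But no arc of $G_3$ is hot or fast, so $B^\ell a_t\le\frac4qa_t$ on these arcs. As $a_t$ is positive, this gives $\rho(G_3)^\ell\le4/q<\lambda^\ell$, a contradiction.
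\end{proof}

Independently choose a $p$-random set $X\subseteq E(G_1)$, a $\sigma$-random set $S\subseteq E(G_1)$, an $\eta$-random set $O\subseteq V(G_1)$, and a private source of randomness at each vertex. A path is \emph{tied} if exactly half of its edges are in $X$ and none is in $S$. For an arc $e$ and $i\le t_0$, let $\Gamma_i(e)$ be the tree, rooted at the head of $e$, formed by the non-backtracking continuations of $e$ by at most $i\ell$ edges.

\begin{claim}
For each arc $e$ and each $i\le t_0$ there is an event $A_i(e)$ of probability at least $a_i(e)$, and on this event a tied path $P_i(e)$ in $\Gamma_i(e)$ from the root to $O$, such that
\begin{enumerate}[(a)]
\item the event and the path depend only on the random choices in $\Gamma_i(e)$, and
\item after $X$ is replaced by $X+E(P_i(e))$, the event still holds and gives the same path.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of claim:]
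If $a_i(e)=\eta$, take the event that the root is in $O$, with the trivial path. Otherwise $i\ge1$. Let $f$ range over the last arcs of the continuations of $e$ by exactly $\ell$ edges. The trees $\Gamma_{i-1}(f)$ are disjoint, so inductively the events $A_{i-1}(f)$ are independent. Their probabilities sum to at least $\beta=\min(\half,(B^\ell a_{i-1})(e))$. Using the randomness at the root, thin these events independently so that the sum is exactly $\beta$.

Let $A_i(e)$ be the event that exactly one thinned event occurs, say that of $f$, and that the $\ell$-edge path from the root ending with $f$ is tied. Its probability is at least $q\beta(1-\beta)\ge q\beta/2=a_i(e)$. Let $P_i(e)$ be this path followed by $P_{i-1}(f)$. Switching $X$ along $P_i(e)$ keeps the first part tied, preserves $A_{i-1}(f)$ and $P_{i-1}(f)$, and changes nothing in the other trees. This gives (b).
\end{proof}

Let $\omega$ denote all of the random choices other than $X$, and let $Y$ list the parities of the degrees of $X$ at the vertices outside $O$. The parities at all vertices determine the coset of $X$, so
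\begin{equation}\label{wire}
H(X\mid Y,\omega)\le h_p(Z(G_1))+\ev|O|\le h_p(Z(G))+\eta n.
\end{equation}

A doubtful edge $x$ lies on a path $P$ with at most $2J+1$ edges whose outward end arcs $f$ and $f'$ are hot. By the choice of $g$, the trees $\Gamma_{t+1}(f)$ and $\Gamma_{t+1}(f')$ are disjoint and meet $P$ only at its ends. Let $A_x$ be the event that $A_{t+1}(f)$ and $A_{t+1}(f')$ hold and $S\cap E(P)=\{x\}$. Then $\prob(A_x)\ge\sigma(1-\sigma)^{2J}(q/4)^2$.

On $A_x$, the path $P\cup P_{t+1}(f)\cup P_{t+1}(f')$ has both ends in $O$. For fixed $\omega$, switching $X$ along this path pairs up the outcomes in $A_x$. Paired outcomes differ at $x$, agree on $Y$ and on $S-\{x\}$, and have sizes differing by at most $2J+1$. Revealing the pair can only lower the conditional entropy. So, by $(*)$, the bit of $X$ at $x$ has entropy at least $\prob(A_x\mid\omega)p^{2J+1}$ given $Y$ and the bits on $S-\{x\}$. Applying the chain rule to the bits on $S$ and averaging over $\omega$, we get
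\[H(X\mid Y,\omega)\ge\sum_{x\text{ doubtful}}\prob(A_x)p^{2J+1}\ge2\eta n.\]
With (\ref{wire}), this proves the theorem.
\end{proof}

\section{Stacks}\label{stacks}

A matroid is \emph{outerplanar} if it is the cycle matroid of an outerplanar graph, possibly with loops and parallel edges. Borrowing a term used by Geelen and Nelson \cite{gnexp}, we say that disjoint sets $X_1,\dotsc,X_s$ form a \emph{stack of height $s$} in $N$ if none of the matroids $(N/(X_1\cup\dotsb\cup X_{j-1}))|X_j$ is outerplanar. In this section we show that, within a proper minor-closed class, a tall stack in the dual cannot be attached to a clique.

\begin{lemma}\label{many}
If $Q^*$ is not outerplanar, then $Z(Q)$ has a subspace of some dimension $k\le4$ that contains more than $\binom{k+1}2$ circuits of $Q$.
\end{lemma}
\begin{proof}
A binary matroid with no $M(K_4)$-minor is graphic \cite{oxley}, and a graph with no $K_4$- or $K_{2,3}$-minor is outerplanar \cite{ch}. So some minor $Q/C\del D$, with $C$ independent, is isomorphic to $M(K_4)^*$ or $M(K_{2,3})^*$. The first has $\nu=3$ and seven circuits, and the second has $\nu=4$ and eleven circuits. These circuits extend to distinct circuits of $Q\del D$, which has the same value of $\nu$. Take $Z(Q\del D)$.
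\end{proof}

Matroids with a spanning clique are described in \cite{gnspan}. We need only the following fact about them.

\begin{lemma}\label{separated}
For each proper minor-closed class $\cM$ there is an integer $b$ such that, if $M\in\cM$ has a spanning clique restriction with vertex set $V$, then no $b$ elements of $M$, viewed in $\GF(2)^V$, have pairwise Hamming distance at least $6$.
\end{lemma}
\begin{proof}
Let $a$ be given by Theorem~\ref{growth}. Choose a multiple $h$ of $720$ so that $b=h^3/720>2(ah^2+1)$. A uniformly random map $V\to\{1,\dotsc,h\}$ induces a linear map $\GF(2)^V\to\GF(2)^h$. Its kernel is spanned by elements of the clique, so it corresponds to a contraction, and the elements of $M$ have at most $ah^2+1$ distinct images.

Any given vector is the sum of at most $720h^3$ of the $h^6$ sequences of six unit vectors in $\GF(2)^h$. A vector of weight at least $6$ is therefore sent to zero with probability at most $1/b$. Among $b$ elements at pairwise distance at least $6$, the expected number of pairs with equal images would be less than $b/2$. Some map would then give more than $b/2$ distinct images, a contradiction.
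\end{proof}

\begin{lemma}\label{nostack}
For each proper minor-closed class $\cM$ there is an integer $s$ such that, if $M\in\cM$ and $(S,T)$ is a partition of $E(M)$ with $M|S$ a clique and $T$ independent, then $M^*|T$ has no stack of height $s$.
\end{lemma}
\begin{proof}
Let $b$ be given by Lemma~\ref{separated}, let $s=11b^4$, and suppose that there is such a stack. Let $Q=M.T$. Adding the unused elements of $T$ to the last set of the stack and reversing the order gives a partition $(T_1,\dotsc,T_s)$ of $T$ for which each
\[Q_j=(Q/(T_1\cup\dotsb\cup T_{j-1}))|T_j\]
has a non-outerplanar dual. Let $Z_j\subseteq Z(Q_j)$ be given by Lemma~\ref{many}.

Let $V$ be the vertex set of the clique. For $c\in Z(Q)$, the sum $\psi(c)$ of the vectors representing $c$ in $M$ lies in the span of $S$. As $T$ is independent, $\psi$ is an injective linear map from $Z(Q)$ to the even-weight vectors in $\GF(2)^V$.

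For $i=1,\dotsc,b^2$ we will choose a vector $x_i$, an index $j_i\le11i^2$, a basis $B_i\supseteq B_{i-1}$ of $Q|(T_1\cup\dotsb\cup T_{j_i})$, and a set $I_i$ with $I_{i-1}\subseteq I_i\subseteq V$. We start from $j_0=0$ and $B_0=I_0=\varnothing$. Writing $U_i$ for the span of $x_1,\dotsc,x_i$, we require that
\begin{enumerate}[(a)]
\item $x_i=\psi(c)$ for some $c\in Z(Q)$ with $|c-B_i|=1$,
\item $x_i+x_k$ has weight at least $3$ outside $I_{i-1}$ for each $k<i$, and
\item each vector of $U_i$ has weight zero or more than $10$ outside $I_i$, and $|I_i|\le10\dim(U_i\cap\GF(2)^{I_i})$.
\end{enumerate}
Suppose that $i<b^2$ steps are complete. Let $W=U_i+\GF(2)^{I_i}$, so $\dim W\le11i$. Call a vector \emph{light} if it is within Hamming distance $2$ of $W$.

\begin{claim}
If $W'$ is a subspace of dimension $k\le4$ and $W'\cap W=\{0\}$, then $W'$ has at most $\binom{k+1}2$ nonzero light vectors.
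\end{claim}
\begin{proof}[Proof of claim:]
For each such vector $x$, choose $y(x)\in x+W$ of weight at most $2$ and supported outside $I_i$. The $y(x)$ are distinct and nonzero. If at most five of the $x$ sum to zero, then the corresponding $y(x)$ sum to a vector of $W$ that is supported outside $I_i$ and has weight at most $10$; by (c), this vector is zero. Hence the $y(x)$ span a space of dimension at most $k$. They represent a simple graphic matroid, so there are at most $\binom{k+1}2$ of them.
\end{proof}

Fix a basis of each $Q_j$. For $j>j_i$, let $B^j$ be the union of $B_i$ and the bases of $Q_{j_i+1},\dotsc,Q_{j-1}$; this is a basis of $Q|(T_1\cup\dotsb\cup T_{j-1})$. Each $c\in Z(Q_j)$ extends uniquely, by elements of $B^j$, to some $\hat c\in Z(Q)$, and $\hat c$ is linear in $c$. Let $W_j=\{\psi(\hat c)\colon c\in Z_j\}$. The sum of the spaces $W_j$ is direct, as one sees by considering the largest index in a linear relation. So $W_j\cap W=\{0\}$ for some $j$ with $j_i<j\le j_i+11i+1$.

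By the claim, there is a circuit $c\in Z_j$ of $Q_j$ for which $x_{i+1}=\psi(\hat c)$ is not light. Let $j_{i+1}=j$, and let $B_{i+1}$ be the union of $B^j$ and a basis of $Q_j$ containing all but one element of $c$. Now (a) and (b) hold. To obtain $I_{i+1}$, start from $I=I_i$ and, while some vector of $U_{i+1}$ has weight between $1$ and $10$ outside $I$, add its support to $I$. Each addition increases $\dim(U_{i+1}\cap\GF(2)^I)$, so (c) holds. This completes the construction.

Extend $B_{b^2}$ to a basis $B$ of $Q$. Then $S$ is a spanning clique of $M/B$, and by (a) every $x_i$ represents an element of $M/B$. Consider the $x_i$ in order. Call $x_i$ a \emph{centre} if it has distance at least $6$ from all earlier centres; otherwise assign it to an earlier centre at distance at most $4$. By Lemma~\ref{separated} there are fewer than $b$ centres.

Suppose that $i<i'$ and that $x_i,x_{i'}$ are both assigned to $x_k$. By (b) and parity, $x_i+x_k$ and $x_{i'}+x_k$ have weight $4$. The first is supported in $I_i$ by (c), and the second has weight at least $3$ outside $I_i$ by (b). So $x_i$ and $x_{i'}$ have distance at least $6$. Thus fewer than $b$ vectors are assigned to each centre, and there are fewer than $b^2$ vectors in all, a contradiction.
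\end{proof}

\section{Cliques}

The next lemma turns a clique minor into a clique restriction without losing its connectivity to a given set. It is adapted from an argument of Geelen and Nelson \cite[Section 8]{gnclique}. For us it matters that the only operations used are contractions within $C\cup K$.

\begin{lemma}\label{clique}
There is an increasing function $m$ with the following property. Let $\ell\ge1$, and let $K,C,T$ be disjoint sets in a matroid $M$ such that $(M/C)|K$ is a clique on at least $m(\ell)$ vertices. Suppose that $\lambda_M(Y)\ge\ell$ whenever $Y\subseteq E-T$ contains more than half of $K$. Then there are disjoint sets $C',S\subseteq C\cup K$ such that $(M/C')|S$ is a clique and $\kappa_{M/C'}(S,T)=\ell$.
\end{lemma}
\begin{proof}
Let $h=2^\ell+3\ell$ and $m(\ell)=2\ell^2+h+h2^{\ell h}$; note that $|K|>4\ell^2$. Call $Y\subseteq E-T$ \emph{large} if it contains more than half of $K$, and \emph{tight} if also $\lambda_M(Y)=\ell$. By contracting elements of $C$, we may assume for each $e\in C$ that the connectivity hypothesis fails in $M/e$. Thus each $e\in C$ is avoided by a tight set.

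\begin{claim}
There exists $S_0\subseteq K$ with $M|S_0\cong M(K_{h,h})$.
\end{claim}
\begin{proof}[Proof of claim:]
We may assume that $C\ne\varnothing$. By Lemma~\ref{sides}, a tight set omits at most $\ell^2$ elements of $K$. So the union and intersection of two tight sets are large, and by submodularity they are tight. Hence some tight set $Y$ is disjoint from $C$. We have
\[Z(M|Y)\subseteq Z((M/C)|Y)\subseteq Z(M.Y).\]
By (\ref{conn}), there is a linear map $\gamma\colon\GF(2)^Y\to\GF(2)^\ell$ whose kernel meets $Z((M/C)|Y)$ in $Z(M|Y)$.

After discarding at most $2\ell^2$ vertices of the clique, we are left only with edges in $Y$. Let $V_1$ be a set of $h$ remaining vertices. By the pigeonhole principle there is a set $V_2$ of $h$ further vertices such that, for $u\in V_1$ and $v\in V_2$, the value $\gamma(uv)$ depends only on $u$. Then $\gamma$ vanishes on each even subgraph of the complete bipartite graph between $V_1$ and $V_2$. Let $S_0$ be the edge set of that graph.
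\end{proof}

If $S_0\subseteq Y\subseteq E-T$ and $\lambda_M(Y)<\ell$, then $Y$ is large by Lemma~\ref{sides}, which is impossible. So $\kappa_M(S_0,T)\ge\ell$. By Lemma~\ref{linking}, $M$ has a minor $N$ on $S_0\cup T$, with $N|S_0=M|S_0$, in which the spans of $S_0$ and $T$ share an $\ell$-dimensional space $W$. View $W$ in $\GF(2)^{V_1\cup V_2}$, where $V_1,V_2$ are the sides of $K_{h,h}$. Choose vertices $v_1,\dotsc,v_\ell$ whose coordinates determine the vectors of $W$.

Call two vertices on the same side \emph{twins} if their coordinates agree throughout $W$; any $2^\ell+1$ vertices on one side include twins. We can therefore choose disjoint sets $A_1,\dotsc,A_\ell$, where $A_i$ consists of $v_i$, two further vertices that are twins in $V_1$, and two further vertices that are twins in $V_2$. The set $A_0$ of remaining vertices meets both sides. Let $C'$ consist of the edges of $S_0$ inside the sets $A_0,\dotsc,A_\ell$, and let $S$ contain one edge of $S_0$ between each two of these sets. Then $(M/C')|S\cong M(K_{\ell+1})$.

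The entries of $x\in W$ on $A_i$ sum to $x(v_i)$ for $i\ge1$, so $W$ meets the span of $C'$ trivially. In $N/C'$ the image of $W$ is thus the whole span of $S$, and it lies in the span of $T$. So $\kappa_{M/C'}(S,T)\ge\ell$, and equality holds because $S$ has rank $\ell$.
\end{proof}

\section{Matroids of large girth}\label{matroids}

Let $\dist(M)$ be the minimum of $d(Z(M),Z(G))$ over graphs $G$ with edge set $E(M)$. Considering forests and disjoint unions of graphs gives, for $X\subseteq E(M)$,
\begin{equation}\label{distance}
\begin{gathered}
\dist(M)\le\nu(M),\qquad \dist(M)\le\dist(M\del X)+|X|,\\
\dist(M)\le\dist(M|X)+\dist(M\del X)+\lambda_M(X).
\end{gathered}
\end{equation}
We now prove Theorem~\ref{structure}, restated for matroids. The plan is to show that the small cocircuits of a minimal counterexample span nearly all of its cocycle space, and that they fit together like the small cuts of a graph.

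\begin{theorem}
For each proper minor-closed class $\cM$ of binary matroids and each $\eps>0$, there exists $g$ such that $\dist(M)\le\eps|E(M)|$ for every $M\in\cM$ of girth at least $g$.
\end{theorem}
\begin{proof}
Let $s$ be given by Lemma~\ref{nostack}. Set $L=16/\eps^2$, $\ell_1=3s$ and $\ell_2=2\ell_1^2$. Choose $t$ with $t-2\ge m(\ell_2)$ and $\binom{t-2}2>2L\ell_2^2$. Let $w=w(t,\eps/4)$ be given by Lemma~\ref{short}, and let $g$ be sufficiently large in terms of all these constants.

Let $\phi(n)=\eps n-\frac\eps2\sqrt n$. Suppose that some $M\in\cM$ of girth at least $g$, with ground set $E$ of size $n$, has $\dist(M)>\phi(n)$, and choose one with $n$ minimum. Then
\begin{equation}\label{far}
\nu(M)\ge\dist(M)>\eps n/2,
\end{equation}
so $M$ has a circuit and $n\ge g$. If $X\subseteq E$ and $1\le|X|=k\le n/2$, then minimality and (\ref{distance}) give
\[\lambda_M(X)>\phi(n)-\phi(k)-\phi(n-k)=\tfrac\eps2\left(\sqrt k+\sqrt{n-k}-\sqrt n\right)\ge\tfrac\eps4\sqrt k.\]
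Therefore every $X\subseteq E$ satisfies
\begin{equation}\label{unbreak}
\min(|X|,|E-X|)\le L\lambda_M(X)^2.
\end{equation}

\begin{claim}\label{local}
$M^*$ has no stack of height $s$ whose sets all have size at most $3w$.
\end{claim}
\begin{proof}[Proof of claim:]
Suppose that $F$ is the union of such a stack. Among the sets $T\supseteq F$ with $|T|\le n/2$, choose one minimising $\ell=\lambda_M(T)$. Then $\ell\le|F|\le3sw$. By (\ref{unbreak}) we have $1\le|T|\le L\ell^2<g$, so $\ell\ge1$ and $T$ is independent.

By (\ref{far}) we have $\nu(M\del T)>\eps n/4$. As $g$ is large, Lemma~\ref{short} gives disjoint $K,C\subseteq E-T$ such that $(M/C)|K$ is a clique on at least $m(\ell)$ vertices and $|K|>2L\ell^2$. Suppose that $Y\subseteq E-T$ contains more than half of $K$ and $\lambda_M(Y)<\ell$. Then (\ref{unbreak}) gives $|E-Y|\le L\ell^2\le n/2$, so $E-Y$ contradicts the choice of $T$.

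Lemmas~\ref{clique} and~\ref{linking} now give a minor $N$ of $M$ on a set $S\cup T$ such that $N|S$ is a clique, $N.T=M.T$ and $\lambda_N(T)=\lambda_M(T)$. By (\ref{conn}), $T$ is independent in $N$. Since $N^*|T=M^*|T$ contains the stack, this contradicts Lemma~\ref{nostack}.
\end{proof}

\begin{claim}\label{coclique}
$M^*$ has no $M(K_t)$-minor.
\end{claim}
\begin{proof}[Proof of claim:]
Otherwise there are disjoint sets $D_0,A$ such that $(M^*/D_0)|A=M(K_t)$, where $D_0$ is independent in $M^*$ and $|D_0|=\nu(M)-t+1$. We first make room for a clique minor of $M$.

Represent $M^*$ by a matrix in which the elements of $D_0$ are unit vectors, so that each corresponds to a row. There is a set $D_1\subseteq D_0$ with $|D_1|\ge2^{-|A|}|D_0|$ whose rows all have the same restriction $y$ to $A$. The cycle space of $(M^*/(D_0-D_1))|A$ is $Z(K_t)\cap y^\perp$. Let $\Delta$ be a triangle of $K_t$, chosen outside $y^\perp$ if possible, and let $D=(D_0-D_1)\cup\Delta$. Triangles span $Z(K_t)$, so for each $c\in Z(K_t)$ one of $c$ and $c+\Delta$ is in $y^\perp$. Hence $(M^*/D)|(A-\Delta)=M(K_t)/\Delta$, and there exists $K'\subseteq A-\Delta$ with $(M^*/D)|K'\cong M(K_{t-2})$. As $n$ is large,
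\[\nu(M\del(D\cup A))\ge|D_1|-|A|>\eps2^{-t^2}n.\]
So Lemma~\ref{short} gives disjoint sets $K,C\subseteq E-(D\cup A)$ with $(M/C)|K\cong M(K_{t-2})$.

If $Y\subseteq E-K$ contains more than half of $K'$, then $\lambda_M(Y)\ge\ell_2$ by (\ref{unbreak}) and the choice of $t$. Apply Lemma~\ref{clique} to $K',D,K$ in $M^*$. This gives disjoint $D',T\subseteq D\cup K'$ such that, with $M_1=M\del D'$, the matroid $M_1^*|T$ is a clique and $\kappa_{M_1}(T,K)=\ell_2$.

We still have $(M_1/C)|K\cong M(K_{t-2})$. If $Y\subseteq E(M_1)-T$ contains more than half of $K$, then Lemma~\ref{sides} gives
\[2\ell_1^2\le\lambda_{M_1}(Y\cup K)\le\lambda_{M_1}(Y)+|K-Y|\le2\lambda_{M_1}(Y)^2.\]
So we may apply Lemma~\ref{clique} with $\ell=\ell_1$ to $K,C,T$ in $M_1$, followed by Lemma~\ref{linking}. We obtain a minor $N$ on a set $S\cup T$ such that $N|S$ and $N^*|T$ are cliques and $\lambda_N(T)=3s$.

Let $T'$ be a basis of $N|T$, and let $N_1=N\del(T-T')$. Then $T'$ is independent and $\lambda_{N_1}(T')=3s$. By (\ref{conn}), the matroid $N_1^*|T'$ has rank $3s$. It is a contraction of the clique $N^*|T$, so it has an $M(K_{3s+1})$-restriction. In this restriction, $s$ copies of $K_4$ that share one vertex and are otherwise disjoint form a stack. This contradicts Lemma~\ref{nostack}.
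\end{proof}

Let $F$ be the union of a tallest stack in $M^*$ whose sets have size at most $3w$, and let $N=M^*/F$. By Claim~\ref{local} we have $|F|\le3sw$, and by maximality every restriction of $N$ with at most $3w$ elements is outerplanar. Let $U$ be the span of the circuits of $N$ of size at most $w$.

\begin{claim}
$U$ is the cut space of a graph $G$ with edge set $E-F$.
\end{claim}
\begin{proof}[Proof of claim:]
Let $N_0$ be the simplification of $N$. A \emph{face} is a circuit of $N_0$ that has size at most $w$ and is a flat. In a simple binary matroid, a circuit that is not a flat is a sum of two smaller circuits. So the faces span all circuits of $N_0$ of size at most $w$.

No element is in three faces. Indeed, the restriction to the union of three faces is the cycle matroid of a simple outerplanar graph, in which they are chordless cycles. They therefore bound distinct regions of an outerplanar embedding, and an edge borders at most two regions.

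Take the matrix whose rows are the faces, and append the sum of its rows. Each column now has zero or two ones, so this is the incidence matrix of a graph whose cut space is spanned by the faces. Replace each edge by a path whose edges form the corresponding parallel class of $N$, and add a pendant edge for each loop of $N$. The resulting graph has cut space $U$.
\end{proof}

By Claim~\ref{coclique} and Lemma~\ref{short}, $U$ has codimension at most $\eps n/4$ in $Z(N)$. Taking orthogonal complements gives $d(Z(M\del F),Z(G))\le\eps n/4$. So $\dist(M)\le\eps n/4+3sw\le\eps n/2$, contradicting (\ref{far}).
\end{proof}

\section{The Threshold}

We first combine Theorems~\ref{structure} and~\ref{entropy}.

\begin{lemma}\label{converse}
Let $\cC$ be a proper minor-closed class and let $R\in(0,1)$. If $z\lambda_*(\mu_0)>1$ for some $\mu_0\in(2,\frac2{1-R})$, then $\err_p(C)$ is bounded away from zero over the codes $C\in\cC$ of rate at least $R$.
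\end{lemma}
\begin{proof}
Choose $R_1<R$ and $\mu_1$ with $\mu_0<\mu_1<\frac2{1-R_1}$, and let $\alpha$ be given by Theorem~\ref{entropy}. Let $\eps=\min(\alpha/2,R-R_1)$, and let $g$ be a sufficiently large integer satisfying Theorem~\ref{structure}.

Let $C\in\cC$ have length $n$ and rate at least $R$. If its minimum distance is less than $g$, then $\err_p(C)\ge p^g$. Otherwise $n\ge g$, and $d(C,Z(G))\le\eps n$ for some graph $G$, which we may take to be connected. Then $Z(G)$ has rate at least $R_1$, so $|V(G)|\le(1-R_1)n+1$, and $\mu(G)\ge\mu_1$ since $n$ is large. By (\ref{fano}),
\[1+n\err_p(C)\ge h_p(Z(G))-\eps n\ge\alpha n/2,\]
and so $\err_p(C)\ge\alpha/4$.
\end{proof}

\begin{lemma}\label{continuous}
$\lambda_*(\mu)=\sup_{2<\mu_0<\mu}\lambda_*(\mu_0)$ for all $\mu>2$.
\end{lemma}
\begin{proof}
Let $\lambda^-\ge1$ be the supremum. If $\lambda^-<\lambda_*(\mu)$, choose $p$ with $z\lambda^-<1<z\lambda_*(\mu)$. Lemma~\ref{achieve} gives $R'>1-\frac2\mu$ and cycle codes of rate at least $R'$ with arbitrarily small error probability. This contradicts Lemma~\ref{converse}, applied to $\cG$ and $R'$ with $\mu_0=\mu$.
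\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\cG\not\subseteq\cC$. Every graphic matroid is a minor of a clique, so the matroids of the codes in $\cC$ have no $M(K_m)$-minor, for some fixed $m$. By Lemma~\ref{short}, each $C\in\cC$ of rate at least $R$ has minimum distance at most $w=w(m,R/2)$. Thus $\err_p(C)\ge p^w$, and $\theta_{\cC}(R)=0$.

Now suppose that $\cG\subseteq\cC$, and let $\lambda=\lambda_*(\frac2{1-R})$. If $z\lambda<1$, then by Lemma~\ref{achieve} the class $\cC$ has codes of rate at least $R$ with arbitrarily small error probability. If $z\lambda>1$, then by Lemmas~\ref{continuous} and~\ref{converse} it does not. Finally, $z$ increases with $p$, and $z\lambda=1$ exactly when $p=\half(1-\sqrt{1-\lambda^{-2}})$.
\end{proof}

We finish with the explicit values promised in the introduction.

\begin{corollary}\label{explicit}
If $\cC$ is a proper minor-closed class containing $\cG$, then for all integers $d\ge2$ and $j\ge1$,
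\begin{align*}
\theta_{\cC}\left(1-\tfrac1d-\tfrac1{d+1}\right)&=\half\left(1-\sqrt{1-\tfrac1{d(d-1)}}\right),\\
\theta_{\cC}\left(\tfrac1{3j}\right)&=\half\left(1-\sqrt{1-4^{-1/j}}\right).
\end{align*}
\end{corollary}
\begin{proof}
Let $f$ be the function on $[2,\infty)$ that equals $x\ln(x-1)$ at the integers and is linear between them. It is convex, and $f(x)/x$ is nondecreasing. By Alon, Hoory and Linial \cite{ahl} (see \cite[Section 3]{nvz}), a connected graph $G$ with degrees $d_v\ge2$ satisfies $\ln\rho(G)\ge\sum_vf(d_v)/\sum_vd_v$. Jensen's inequality now gives $\ln\lambda_*(\mu)\ge f(\mu)/\mu$.

This bound is attained by $K_{d,d+1}$, which has $\rho=\sqrt{d(d-1)}$ and $1-\frac2\mu=1-\frac1d-\frac1{d+1}$. It is also attained by $K_4$ with each edge replaced by a path of $j$ edges, which has $\rho=2^{1/j}$ and $1-\frac2\mu=\frac1{3j}$. The result follows from Theorem~\ref{main}.
\end{proof}

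\end{document}
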